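\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage,natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{as}{Assumption}
\def\e{\varepsilon}

\title{Outbid at the Margin: A Short Proof that School Choice Raises Wealth Segregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{AT} show that, when families buy admission priority through housing before learning which school suits them, Deferred Acceptance (DA) segregates neighborhoods by wealth more than neighborhood assignment (N) does, and Top Trading Cycles (TTC) more than DA. We give a short, self-contained proof. Each step from N to DA to TTC adds an option to a house, and a richer marginal buyer will pay more for that option. The ranking follows from this fact and market clearing, without solving for the equilibria. The same approach recovers their results on schools and prices, and shows that schools are always more segregated under TTC than under DA. (JEL C78, D47, I21, R31)
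\end{abstract}

{\small Keywords: wealth segregation, school choice, housing, Deferred Acceptance, Top Trading Cycles, single crossing}

\bigskip

Parents pay more for houses that come with access to better schools \citep{Black}. A change in the admission rule changes what such a house provides, and therefore who buys it. \citet{AT}, henceforth AT, study this effect in a model where families choose a school zone, receive a shock to their school preferences, and are then assigned to schools. Their main theorem is that wealth segregation across neighborhoods rises strictly from neighborhood assignment (N) to Deferred Acceptance (DA) to Top Trading Cycles (TTC).

AT's proof first tabulates expected utilities case by case. It then describes each equilibrium by two endogenous numbers, the average of the buyers' cutoffs and their dispersion across wealth types. A concavity argument shows that market clearing ties these numbers together monotonically. The mechanisms are ranked by intersecting the resulting curve with three lines (AT's Lemmas 3 and 4).

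We prove the same theorem (Theorem \ref{thm:n}) under the same assumptions, with none of these steps. Under N, a house commits a family to the local school. DA adds the option to leave for an undersubscribed school, and TTC adds the further option to trade the seat for one at another oversubscribed school. Both options pay off when the local school disappoints, so both are worth less to families who expect a good fit. Now compare the marginal buyers of two wealth types. The richer one buys with a weaker expected fit, so she gains more from the option. She also gives up money more readily. Both face the same change in price, so the rich move in and the poor move out. Formally, this is a single identity, equation (\ref{eq:key}).

Two further results of AT follow with little extra work. Segregation in schools is segregation in neighborhoods times a mechanism-specific constant. This gives AT's sufficient conditions for ranking schools, and shows that the comparison of TTC with DA needs no such condition (Theorem \ref{thm:s}). Their ranking of prices is Theorem \ref{thm:p}.

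Our debt to AT goes beyond the model and the statements. They explain their theorem by the diminished role of expected fit under flexible mechanisms, and their proof also ends by splitting wealth types into those who gain houses and those who lose them. The existence argument in our Lemma \ref{lm:eq} is theirs, and Lemma \ref{lm:school} is equivalent to a calculation in their proof of Theorem 2. We prove both here and use none of their results. What is new is the option decomposition and the direct route from it to the split. We know of no other proof of their theorem.

The economic force is an old one. \citet{Weitzman} shows that prices direct a scarce good to those who need it more effectively when needs are dispersed and incomes are similar. The options above compress differences in need. The mathematical tool, that a single sign change orders two means, is a special case of the cut criterion of \citet{KN}. \citet{Hefti} uses related rotations of market shares for distributional comparative statics.

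Other work on school choice with endogenous residence asks different questions. \citet{Grigoryan} compares welfare under DA and N, \citet{AP} study how choice affects housing prices and the distribution of school quality, and \citet{PH} estimate a model of location and school choice in New York.

Section \ref{sec:ex} shows the argument in an example. Section \ref{sec:model} sets out the model and its equilibrium, and Section \ref{sec:main} gives the three rankings. Section \ref{sec:disc} asks which assumptions matter, and Section \ref{sec:concl} concludes. The complete proof of Theorem \ref{thm:n} uses only Sections \ref{sec:model} and \ref{sec:n} and Appendices A.1--A.4.

\section{Example}\label{sec:ex}

We use AT's numbers. There are two specialized schools, and the zone of each can house 40\% of the families who expect to prefer it. A family values the school it expects to prefer at $x=s+\e$, the other one at $-x$, and a default school at $0$. The signal $s$ is uniform on $[0,1]$ and known when houses are bought. The shock $\e$ is uniform on $\{-1,0,1\}$ and learned later. A unit of money is worth $\omega=7/8$ to the rich half of the population and $\omega=9/8$ to the poor half.

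A house matters only in the event that the family would otherwise be turned away. In that event it is worth $E_\e x=s$ under N, $E_\e\max\{x,0\}=(2s+1)/3$ under DA, and $E_\e|x|=(s+2)/3$ under TTC. Each step adds the same amount, $h(s)=(1-s)/3$. Let $P$ be the house price divided by the probability of that event. A family buys if the value exceeds $\omega P$, and the market clears as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & N & DA & TTC\\
\midrule
$P$ & $9/15$ & $11/15$ & $13/15$\\
Lowest signal of a rich buyer & $0.525$ & $0.4625$ & $0.275$\\
Lowest signal of a poor buyer & $0.675$ & $0.7375$ & $0.925$\\
Share of buyers who are poor & 41\% & 33\% & 9\%\\
\bottomrule
\end{tabular}
\end{center}

From N to DA, the added value in money, $h(s)/\omega$, is $0.181$ for the marginal rich buyer and $0.096$ for the marginal poor buyer. The rise in $P$, $0.133$, must lie between the two, or else both groups would move in the same direction. So the rich displace the poor. From DA to TTC the three numbers are $0.205$, $0.078$, and $0.133$. Only the order of the first two matters, and that order can be found without computing anything.

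\section{Model}\label{sec:model}

The model is AT's. There are $m\ge2$ specialized schools $c_1,\dots,c_m$ with $q$ seats each, located in zones $n_1,\dots,n_m$ with $q$ houses each. A default school $c_0$ and its zone $n_0$ have unlimited capacity, and houses in $n_0$ are free. Each of a mass $m$ of agents has four independent characteristics:
\begin{itemize}
\item a uniformly drawn ordered pair of distinct specialized schools, her \emph{primary} and \emph{secondary} schools;
\item a signal $s\in[0,1]$ with a continuous, weakly concave cdf $F$, so that $F(0)=0$;
\item a shock $\e$ equal to $-e$, $0$, or $e$ with probabilities $\pi$, $1-2\pi$, and $\pi$, where $e>0$ and $0<\pi<1/2$;
\item a marginal value of money $\omega$, drawn from a finite set $\Omega\subset(0,\infty)$ with mean one. A higher $\omega$ means a poorer agent.\footnote{We take $\Omega$ to be the support of the distribution and assume $|\Omega|\ge2$. With one wealth type there is no segregation to compare.}
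\end{itemize}
We write $E$ for the average over $\omega$, $E_\e$ for the average over $\e$, and $a^+=\max\{a,0\}$.

Let $x=s+\e$. The agent's utility is $x$ at her primary school, $-x$ at her secondary school, $g\ge0$ at $c_0$, and $-\infty$ elsewhere, where $e+g\le1$. Paying $p$ for a house subtracts $\omega p$. She chooses a zone before learning $\e$, and is assigned to a school afterward. N sends her to her zone's school. DA and TTC \citep{AS} use her true ranking of schools, give priority to local residents, and break ties by lottery.\footnote{For their definitions with a continuum of agents, see \citet{ACY}, \citet{AL}, and \citet{LL}.}

\begin{df}
A \emph{symmetric equilibrium} is a common price $p\ge0$ for $n_1,\dots,n_m$ and a measurable set of pairs $(s,\omega)$, the \emph{buyers}, with two properties. First, if buyers live in the zones of their primary schools and all others live in $n_0$, every agent's zone maximizes her expected utility. Second, the fraction of buyers is at most $q$, and equals $q$ if $p>0$.\footnote{This is the class of equilibria on which AT focus. Under TTC, buyers are indifferent among the specialized zones, and we follow AT in placing them in the primary one.}
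\end{df}

\begin{df}
Let $\bar\omega(n)$ be the equilibrium average of $\omega$ among residents of zone $n$. One mechanism results in \emph{greater neighborhood segregation} than another if it makes $|\bar\omega(n)-1|$ strictly larger for every zone $n$. \emph{Greater school segregation} is defined in the same way, using the average $\bar\omega(c)$ among the students of each school $c$.
\end{df}

We maintain AT's two assumptions. The second is stated in Section \ref{sec:cutoffs}.

\begin{as}\label{as1}
$F(g)<1-q<F(e-g)<1$.
\end{as}

By concavity, $F(s)\ge s$, and $F$ is strictly increasing on $[0,e-g]$. Hence $\theta:=F^{-1}(1-q)$ lies in $(g,e-g)$, and $\theta\le1-q$.

\subsection{How DA and TTC assign seats}\label{sec:mech}

Call an agent an \emph{applicant} if $|x|>g$. Her first choice is her primary school if $x>g$ and her secondary school if $x<-g$. Her second choice is $c_0$, which is never full. Almost all other agents rank $c_0$ first and are assigned to it.

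Under DA, an applicant who lives in the zone of her first choice is admitted. All other applicants enter a lottery for the remaining seats.

Under TTC, every buyer gets her first choice. To see why, note that $c_k$ points to residents of $n_k$ while any remain, and gives up one seat for each of them who is assigned. By symmetry, all specialized zones run out of residents together, so no specialized school is full before then. Only applicants from $n_0$ depend on the lottery.

Let $r$ be the probability of losing the lottery, which by symmetry is the same at all specialized schools. Under N, set $r=1$. The fraction $A$ of agents who are applicants satisfies
\begin{equation}\label{eq:A}
1-A=(1-2\pi)F(g)+\pi[F(e+g)-F(e-g)]\le F(g)<1-q,
\end{equation}
because concavity gives every interval of length $g$ mass at most $F(g)$. Thus applicants outnumber seats. Whoever the buyers are, all specialized seats are filled and $r>0$.

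\subsection{Equilibrium cutoffs}\label{sec:cutoffs}

Define the \emph{value of priority} under each mechanism by
\begin{equation}\label{eq:v}
v^N(s)=E_\e(x-g),\qquad v^{DA}(s)=E_\e(x-g)^+,\qquad v^{TTC}(s)=E_\e(|x|-g)^+.
\end{equation}

\begin{lm}\label{lm:value}
Under each mechanism $\varphi$, an agent's primary zone is a best specialized zone for her, and her gain from choosing it over $n_0$ is $r\,v^\varphi(s)-\omega p$. Each $v^\varphi$ is continuous and nondecreasing. On $[g,e-g]$ it is affine and strictly increasing, with $v^N(s)=s-g$ and
\begin{equation}\label{eq:h}
v^{DA}(s)-v^N(s)=\pi(e+g-s),\qquad v^{TTC}(s)-v^{DA}(s)=\pi(e-g-s).
\end{equation}
\end{lm}

The differences in (\ref{eq:h}) are the values of the two options. Both are positive and decreasing on $(g,e-g)$. The second assumption limits wealth inequality so that every type's marginal buyer lies in this interval.

\begin{as}\label{as2}
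$v^\varphi(g)<\omega\,v^\varphi(t)<v^\varphi(e-g)$ for every mechanism $\varphi$, every $\omega\in\Omega$, and every $t\in[\theta,1-q]$.
\end{as}

Averaging over $\omega$ shows that $[\theta,1-q]\subset(g,e-g)$.\footnote{AT write the assumption as $\hat r\,v^\varphi(g)<\omega p<\hat r\,v^\varphi(e-g)$ for $p\in[\hat p,\bar p]$, where $\hat r>0$ is a rejection probability. Averaging their version for N at $\bar p=1-q-g$ also gives $1-q<e-g$. By (\ref{eq:h}), their bounds are then $\hat p=\hat r\,v^\varphi(\theta)$ and $\bar p=\hat r\,v^\varphi(1-q)$. Substituting $p=\hat r\,v^\varphi(t)$ shows that the two versions are equivalent.}

\begin{lm}\label{lm:eq}
Each mechanism $\varphi$ has a symmetric equilibrium, unique up to null sets. In it, type $\omega$ buys above a cutoff $s^\varphi_\omega\in(g,e-g)$ that is strictly increasing in $\omega$. With $P^\varphi:=p^\varphi/r^\varphi$,
\begin{equation}\label{eq:eq}
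v^\varphi(s^\varphi_\omega)=\omega P^\varphi\quad\text{for all }\omega,\qquad\text{and}\qquad E[F(s^\varphi_\omega)]=1-q.
\end{equation}
\end{lm}

\section{Main results}\label{sec:main}

\subsection{Neighborhood-level wealth segregation}\label{sec:n}

Let $z^\varphi_\omega:=F(s^\varphi_\omega)-(1-q)$, so that a fraction $q-z^\varphi_\omega$ of type $\omega$ buys. By Lemma \ref{lm:eq}, $z^\varphi$ is strictly increasing in $\omega$ and has mean zero. With $Z^\varphi:=E[\omega z^\varphi_\omega]$, the zone averages are
\begin{equation}\label{eq:avg}
\bar\omega(n_0)=1+\frac{Z^\varphi}{1-q},\qquad \bar\omega(n_k)=1-\frac{Z^\varphi}{q}\quad(k\ge1).
\end{equation}
So it is enough to show that $0<Z^N<Z^{DA}<Z^{TTC}$. All three inequalities come from one elementary fact.

\begin{lm}\label{lm:sign}
Let $y,b:\Omega\to\mathbb R$, where $E[y_\omega]=0$ and $b$ is strictly increasing. If $y_\omega$ has the same sign as $b_\omega$ whenever $b_\omega\ne0$, then $E[\omega y_\omega]>0$.
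\end{lm}

Let $(\varphi,\psi)$ be $(N,DA)$ or $(DA,TTC)$, and let $h=v^\psi-v^\varphi$ be the added option. Subtracting the two indifference conditions in (\ref{eq:eq}) gives
\begin{equation}\label{eq:key}
\frac{v^\psi(s^\psi_\omega)-v^\psi(s^\varphi_\omega)}{\omega}=(P^\psi-P^\varphi)-\frac{h(s^\varphi_\omega)}{\omega}.
\end{equation}
The left side is positive exactly when type $\omega$'s cutoff rises. The right side is the change in price less the money value of the option to the old marginal buyer, and it is strictly increasing in $\omega$. This is what Lemma \ref{lm:sign} requires.

\begin{thm}[AT's Theorem 1]\label{thm:n}
Neighborhood segregation is greater under DA than under N, and greater under TTC than under DA.
\end{thm}

\subsection{School-level wealth segregation}

Define $\lambda^N:=1$, $\lambda^{DA}:=(1-\pi)r^{DA}$, and $\lambda^{TTC}:=r^{TTC}$. These constants measure how much of a type's shortfall in houses carries over to seats.

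\begin{lm}\label{lm:school}
Under $\varphi$, a fraction $q-\lambda^\varphi z^\varphi_\omega$ of type $\omega$ attends a specialized school. Moreover, $r^{DA}<r^{TTC}$.
\end{lm}

Hence (\ref{eq:avg}) holds for schools with $\lambda^\varphi Z^\varphi$ in place of $Z^\varphi$.

\begin{thm}\label{thm:s}
For any two mechanisms $\varphi$ and $\psi$:
\begin{enumerate}
\item School segregation is greater under $\psi$ than under $\varphi$ if and only if $\lambda^\psi Z^\psi>\lambda^\varphi Z^\varphi$. In particular, it is always greater under TTC than under DA.
\item School segregation is greater (resp., smaller) under $\psi$ than under $\varphi$ if $z^\psi_\omega/z^\varphi_\omega$ is greater (resp., smaller) than $\lambda^\varphi/\lambda^\psi$ for every $\omega$ with $z^\varphi_\omega z^\psi_\omega>0$.
\end{enumerate}
\end{thm}

The ratio $z^\psi_\omega/z^\varphi_\omega$ is what AT call the expansion rate. Applied to $(N,DA)$, $(N,TTC)$, and $(DA,TTC)$, statement 2 gives the three parts of their Theorem 2. Statement 1 shows that the hypothesis of the third part can be dropped, which AT prove for two wealth types with $g=0$ and $e=1$.

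\subsection{Housing prices}

Let $r^{DA}_{\mathrm{uniform}}$ denote the value of $r^{DA}$ when $F(s)=s$.

\begin{thm}[AT's Theorem 3]\label{thm:p}
$p^{DA}<p^{TTC}$. If $r^{DA}\ge r^{DA}_{\mathrm{uniform}}$, then also $p^N\le p^{DA}$.
\end{thm}

AT state the first inequality under the condition $e-g>1-q$, which Assumption \ref{as2} already implies. The reason for it is that both factors of $p=rP$ rise from DA to TTC.

\section{Discussions}\label{sec:disc}

In the proof of Theorem \ref{thm:n}, concavity serves only to ensure that $r>0$ and that the cutoffs lie in $(g,e-g)$, where $F$ is strictly increasing. It plays no part in the comparison itself. Some restriction like Assumption \ref{as2} is needed for a strict ranking: two mechanisms that both price out all but the richest type produce zones with the same composition. The direction in which families move, however, needs no such restriction.

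\begin{prop}\label{prop:gen}
Drop Assumptions \ref{as1} and \ref{as2}. Let $(s,\omega)$ have any distribution on $[0,1]\times(0,\infty)$, and let $\e$ be independent of it, integrable, and symmetric about zero. Let $(\varphi,\psi)$ be $(N,DA)$ or $(DA,TTC)$, and take a symmetric equilibrium of each with a positive price. An agent who strictly prefers $n_0$ under $\varphi$ but buys under $\psi$ is at least as rich as any agent who buys under $\varphi$ but not under $\psi$.
\end{prop}

\section{Concluding remarks}\label{sec:concl}

Flexible assignment insures a home buyer against a poor fit with the local school. Among marginal buyers, the rich have the weakest signals and the lowest value of money, so they bid most for that insurance. AT's ranking of neighborhoods rests on this observation. It suggests a way to assess other admission rules: find what the rule adds to the value of priority, and check whether the addition is positive and decreasing in the signal.

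\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}
\section{Omitted proofs}

\subsection{Proof of Lemma \ref{lm:value}}

Under N, a house in the primary zone replaces $g$ by $x$. Under DA it does so only if $x>g$ and the agent would have lost the lottery. Under TTC it replaces $g$ by $|x|$ if $|x|>g$ and she would have lost the lottery. In all other cases her school utility is unaffected. The gain is therefore $r\,v^\varphi(s)-\omega p$.

Under N and DA, choosing the secondary zone replaces $x$ by $-x$ in (\ref{eq:v}). This is no better, since $-x$ is distributed as $\e-s$. Any remaining specialized zone has value $-\infty$ under N and $0$ under DA. Under TTC all specialized zones have the same value.

The three functions are continuous, and $v^N$ and $v^{DA}$ are clearly nondecreasing. As a function on $\mathbb R$, $v^{TTC}$ is convex and even, so it is nondecreasing for $s\ge0$. Finally, $v^N(s)=s-g$, and
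\begin{equation}\label{eq:puts}
v^{DA}(s)-v^N(s)=E_\e(g-x)^+,\qquad v^{TTC}(s)-v^{DA}(s)=E_\e(-g-x)^+.
\end{equation}
For $s\in[g,e-g]$, only the shock $-e$ contributes to these expectations. This gives (\ref{eq:h}) and the positive slopes $1$, $1-\pi$, and $1-2\pi$. \qed

\subsection{Proof of Lemma \ref{lm:eq}}

We omit $\varphi$. For $t\in[\theta,1-q]$, Assumption \ref{as2} and Lemma \ref{lm:value} give a unique $s_\omega(t)\in(g,e-g)$ with $v(s_\omega(t))=\omega v(t)$. It is continuous in $t$, and strictly increasing in $\omega$ because $v(t)>0$. Since $v$ is affine on this interval and $E[\omega]=1$, we have $E[s_\omega(t)]=t$. Jensen's inequality and $F(s)\ge s$ then give
\[
E[F(s_\omega(\theta))]\le F(\theta)=1-q=E[s_\omega(1-q)]\le E[F(s_\omega(1-q))].
\]
So $E[F(s_\omega(t))]=1-q$ for some $t$. Let the agents above these cutoffs buy, let $r>0$ be the resulting rejection probability, and set $P=v(t)$ and $p=rP$. The gain from buying, $r[v(s)-\omega P]$, is positive above the cutoff and negative below it. This is an equilibrium, and it satisfies (\ref{eq:eq}).

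In any symmetric equilibrium the rejection probability is positive, so agents compare $v(s)$ with $\omega\tilde P$, where $\tilde P$ is the price divided by that probability. Both $v$ and $F$ are strictly increasing around each cutoff. Hence $\tilde P<P$ would make a fraction greater than $q$ buy, and $\tilde P>P$ would leave houses empty at a positive price. So $\tilde P=P$, which determines the buyers, and thus $r$ and $p$. \qed

\subsection{Proof of Lemma \ref{lm:sign}}

Choose a real number $\omega^*$ such that $b_\omega$ has the sign of $\omega-\omega^*$ for all $\omega\in\Omega$. Then $(\omega-\omega^*)y_\omega>0$ for every $\omega\neq\omega^*$, and $\Omega$ contains such a type. Hence $E[\omega y_\omega]=E[(\omega-\omega^*)y_\omega]>0$. \qed

\subsection{Proof of Theorem \ref{thm:n}}

Lemma \ref{lm:sign} with $y=b=z^N$ gives $Z^N>0$.

Let $(\varphi,\psi)$ be $(N,DA)$ or $(DA,TTC)$, and let $b_\omega$ be the right side of (\ref{eq:key}). As $\omega$ rises, so does $s^\varphi_\omega$, and the positive number $h(s^\varphi_\omega)$ falls by (\ref{eq:h}). So $b$ is strictly increasing. Since $v^\psi$ and $F$ are strictly increasing on $(g,e-g)$, the left side of (\ref{eq:key}) has the sign of
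\[
y_\omega:=F(s^\psi_\omega)-F(s^\varphi_\omega)=z^\psi_\omega-z^\varphi_\omega,
\]
which has mean zero. Lemma \ref{lm:sign} gives $Z^\psi>Z^\varphi$. Thus $0<Z^N<Z^{DA}<Z^{TTC}$, and (\ref{eq:avg}) completes the proof. \qed

\subsection{Proof of Lemma \ref{lm:school}}

The claim for N is immediate. Under DA and TTC, let $L_\omega$ be the fraction of type $\omega$ that enters the lottery, and let $L=E[L_\omega]$. A non-buyer has $s<e-g$, so she enters unless $\e=0$ and $s\le g$. Under DA, buyers with $x<-g$ also enter. Therefore
\begin{equation}\label{eq:L}
\begin{split}
L^{TTC}_\omega&=F(s^{TTC}_\omega)-(1-2\pi)F(g),\\
L^{DA}_\omega&=F(s^{DA}_\omega)-(1-2\pi)F(g)+\pi[F(e-g)-F(s^{DA}_\omega)].
\end{split}
\end{equation}
The fraction of type $\omega$ that attends a specialized school is $A-rL_\omega$. All seats are filled, so $A-rL=q$, and this fraction equals $q-r(L_\omega-L)=q-\lambda z_\omega$. Averaging (\ref{eq:L}) gives $L^{DA}-L^{TTC}=\pi[F(e-g)-(1-q)]>0$. Since $r=(A-q)/L$, we obtain $r^{DA}<r^{TTC}$. \qed

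\subsection{Proof of Theorem \ref{thm:s}}

The equivalence in statement 1 follows from Lemma \ref{lm:school}, as every $\lambda^\varphi Z^\varphi$ is positive. TTC ranks above DA because $\lambda^{TTC}>\lambda^{DA}$ and $Z^{TTC}>Z^{DA}$.

For the ``greater'' case of statement 2, let $y=\lambda^\psi z^\psi-\lambda^\varphi z^\varphi$, which has mean zero. Whenever $z^\psi_\omega\neq0$, $y_\omega$ has the sign of $z^\psi_\omega$. This holds by hypothesis if $z^\varphi_\omega$ has that sign too, and trivially otherwise. Lemma \ref{lm:sign} with $b=z^\psi$ gives $\lambda^\psi Z^\psi>\lambda^\varphi Z^\varphi$. For the ``smaller'' case, exchange $\varphi$ and $\psi$. \qed

\subsection{Proof of Theorem \ref{thm:p}}

By market clearing, some type has $s^{TTC}_\omega\ge s^{DA}_\omega$. For this type, (\ref{eq:key}) gives $P^{TTC}>P^{DA}$. Since also $r^{TTC}>r^{DA}$, we have $p^{TTC}>p^{DA}$.

Let $t^\varphi=E[s^\varphi_\omega]$. Averaging (\ref{eq:eq}) and using $F(s)\ge s$ gives $P^\varphi=v^\varphi(t^\varphi)$ and $t^\varphi\le1-q$. We claim that $t^N\le t^{DA}$. Let $s^*$ be the lowest N-cutoff among the types whose cutoff rises under DA, and let $k>0$ be the right derivative of $F$ at $s^*$. By the proof of Theorem \ref{thm:n}, such types exist, and the cutoffs that fall start below $s^*$. Concavity therefore gives $F(s^{DA}_\omega)-F(s^N_\omega)\le k(s^{DA}_\omega-s^N_\omega)$ for every $\omega$. Averaging proves the claim.

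Setting $F(s)=s$ in (\ref{eq:A}) and (\ref{eq:L}) gives $r^{DA}_{\mathrm{uniform}}=v^N(1-q)/v^{DA}(1-q)$. By (\ref{eq:h}), the ratio $v^N/v^{DA}$ is increasing on $(g,e-g)$. So if $r^{DA}\ge r^{DA}_{\mathrm{uniform}}$, then
\[
p^{DA}=r^{DA}v^{DA}(t^{DA})\ge\frac{v^N(1-q)}{v^{DA}(1-q)}\,v^{DA}(t^N)\ge v^N(t^N)=p^N. \qed
\]

\subsection{Proof of Proposition \ref{prop:gen}}

The gain formula and the monotonicity of $v^\varphi$ in Lemma \ref{lm:value}, as well as (\ref{eq:puts}), use only the symmetry and integrability of $\e$. By (\ref{eq:puts}), $h=v^\psi-v^\varphi$ is nonnegative and nonincreasing. Positive prices require positive rejection probabilities, so $P^\varphi$ and $P^\psi$ are well defined and positive. Let $\Delta=P^\psi-P^\varphi$.

The choices of an entering agent $(s,\omega)$ imply $h(s)>\omega\Delta$. Those of a leaving agent $(\tilde s,\tilde\omega)$ imply $h(\tilde s)\le\tilde\omega\Delta$, so $\Delta\ge0$. Suppose $\omega>\tilde\omega$. Then $v^\psi(s)\ge\omega P^\psi>\tilde\omega P^\psi\ge v^\psi(\tilde s)$, so $s>\tilde s$. Hence $h(s)\le h(\tilde s)\le\tilde\omega\Delta\le\omega\Delta$, a contradiction. \qed

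\end{document}
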